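\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sg}{\operatorname{sg}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Root systems and Hecke-Rogers identities for\\[5pt]
the universal mock theta functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent {\bf Abstract.}
Garvan found two-variable Hecke-Rogers identities for the Dyson rank function $R(z;q)$ and for $g_2(z;q)$ and $K(z;q)$, and Ji and Zhao refined them by means of the Bailey transform. We show that these identities are the rank one cases of identities attached to root systems. The identity for $R(z;q)$ extends to every root system, and the other two extend to type $B_N$ for every $N$. If there are $n$ positive roots, the new identity has $n$ free variables besides $q$, and its Hecke-Rogers sum has signature $(n,n)$. We also prove a converse: among the rank-type Lambert series of all rational positive semidefinite quadratic forms, only our extensions of $R(z;q)$ and $K(z;-q)$, and products of them, have such an expansion.

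\section{Introduction}

The subject of this paper is the extension to several variables of the Hecke-Rogers identities of Garvan \cite{Garvan-2015} and of Ji and Zhao \cite{Ji-Zhao}. Those identities involve the functions
\begin{align*}
R(z;q)&=\sum_{n=0}^{\infty}\frac{q^{n^2}}{(zq,z^{-1}q;q)_n},\\
g_2(z;q)&=\sum_{n=0}^{\infty}\frac{(-q;q)_nq^{n(n+1)/2}}{(z,z^{-1}q;q)_{n+1}},\\
K(z;q)&=\sum_{n=0}^{\infty}\frac{(-1)^n(q;q^2)_nq^{n^2}}{(zq^2,z^{-1}q^2;q^2)_n}.
\end{align*}
The first is equivalent to the universal mock theta function $g_3(z;q)$. As usual, $0<|q|<1$, $(a;q)_n=\prod_{0\le k<n}(1-aq^k)$, and $(a_1,\ldots,a_k;q)_n=(a_1;q)_n\cdots(a_k;q)_n$.

Two abbreviations will be used throughout. Let $\sg(r,s)$ be $1$ if $r,s\ge0$, $-1$ if $r,s<0$, and $0$ otherwise. For integers $m,r,s$, put
\[
U_m(z;q)=(-1)^mq^{m(m+1)/2}\frac{1-z}{1-zq^m},\qquad
T_{r,s}(z;q)=\sg(r,s)(-1)^rz^rq^{r(r+1)/2+rs},
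\]
with $U_0=1$. The variable $z$ is always nonzero and away from the poles. The three functions have the well-known Lambert series \cite{Garvan-2020,Gordon-McIntosh}
\begin{align}
R(z;q)&=\frac1{(q;q)_\infty}\sum_{m\in\Z}q^{m^2}U_m(z;q),\label{LR}\\
(1-z)g_2(z;q)&=\frac{(q^2;q^2)_\infty}{(q;q)_\infty^2}\sum_{m\in\Z}q^{m(m+1)/2}U_m(z;q),\label{Lg}\\
K(z;q)&=\frac{(q;q)_\infty}{(q^2;q^2)_\infty^2}\sum_{m\in\Z}(-q)^{m^2}U_m(z;q^2).\label{LK}
\end{align}
In this notation, Theorems 1.1 and 1.2 of \cite{Ji-Zhao} and Garvan's identity for $K(z;q)$ read
\begin{align}
(zq,z^{-1}q,q;q)_\infty R(z;q)&=\sum_{r,s\in\Z}\Big(\frac{2s+1}{3}\Big)q^{s(s+1)/3}\,T_{r,s}(z;q),\label{HR}\\
(1-z)(zq,z^{-1}q,q;q)_\infty g_2(z;q)&=\sum_{r,s\in\Z}(-1)^sq^{s(s+1)}\,T_{r,2s}(z;q),\label{Hg}\\
(zq^2,z^{-1}q^2,q^2;q^2)_\infty K(z;q)&=\sum_{r,s\in\Z}(-1)^sq^{s(s+1)/2}\,T_{r,s}(z;q^2),\label{HK}
\end{align}
where $(\frac{\cdot}{3})$ is the Legendre symbol. At $z=1$ they become the classical expansions of $(q;q)_\infty^2$ and $(q;q)_\infty(q^2;q^2)_\infty$; see \cite{Andrews-1984,Kac-Peterson}.

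Ji and Zhao embedded \eqref{HR}--\eqref{HK} in infinite families along the Bailey chain. In all the new members of those families the binary quadratic form is positive definite. Bradley-Thrush \cite{Bradley-Thrush} later found a general expansion of a theta function times an Appell-Lerch sum, with theta functions as coefficients; see \cite[Theorem 2.1]{Garvan-2020}. Using this expansion and the work of Hickerson and Mortenson \cite{Hickerson-Mortenson}, Garvan \cite{Garvan-2020} obtained three more identities for $R(z;q)$. These identities all concern Lambert series with one summation index. Appell functions for general lattices and their modular completions are studied in \cite{ABMP,Chattopadhyaya-Manschot}, but we know of no analogue of \eqref{HR}--\eqref{HK} in that setting. Here we give such analogues and determine when they exist.

All root systems below are reduced and crystallographic. Let $\Phi$ be an irreducible root system with positive roots $\Phi^+$, root lattice $L$, Weyl group $W$ and Coxeter number $h$. Let $\rho$ be half the sum of the positive roots. We scale the inner product so that $L$ is even, and put
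\[
q_\alpha=q^{|\alpha|^2/2},\qquad
\gamma(m)=\sum_{\alpha\in\Phi^+}m_\alpha\alpha\quad\text{for }m\in\Z^{\Phi^+}.
\]
For $k=h$ or $h+1$, define
\begin{equation}\label{def-a}
a_{\Phi,k}(\gamma)=
\begin{cases}
\det(w)\,q^{(|\rho+\gamma|^2-|\rho|^2)/2k},&\text{if $\rho+\gamma\in w\rho+kL$ with $w\in W$},\\
0,&\text{if there is no such $w$}.
\end{cases}
\end{equation}
The element $w$ is unique, since $0<(\rho,\alpha^\vee)<k$ for $\alpha\in\Phi^+$, and the exponent is an integer. With one variable $z_\alpha$ for each positive root, we define the rank function of $\Phi$ by
\[
R_\Phi(z;q)=\sum_{m\in\Z^{\Phi^+}}q^{|\gamma(m)|^2/2}
\prod_{\alpha\in\Phi^+}\frac{U_{m_\alpha}(z_\alpha;q_\alpha)}{(q_\alpha;q_\alpha)_\infty}.
\]

\begin{thm}\label{thm-R}
For every irreducible root system $\Phi$,
\begin{equation}\label{main-R}
R_\Phi(z;q)\prod_{\alpha\in\Phi^+}(z_\alpha q_\alpha,z_\alpha^{-1}q_\alpha,q_\alpha;q_\alpha)_\infty
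=\sum_{r,s\in\Z^{\Phi^+}}a_{\Phi,h+1}(\gamma(s))\prod_{\alpha\in\Phi^+}T_{r_\alpha,s_\alpha}(z_\alpha;q_\alpha).
\end{equation}
The quadratic form in the exponent of $q$ on the right has signature $(|\Phi^+|,|\Phi^+|)$.
\end{thm}

The case $\Phi=A_1$ is \eqref{HR}. When every $z_\alpha$ equals $1$, only the term $m=0$ survives in $R_\Phi$, and \eqref{main-R} expands $\prod_{\alpha\in\Phi^+}(q_\alpha;q_\alpha)_\infty^2$. This product is $(q;q)_\infty^{N(N+1)}$ for $A_N$ and $(q;q)_\infty^{240}$ for $E_8$.

For the other two identities, let $N\ge1$, let $u\cdot v$ be the usual dot product on $\mathbb R^N$, and put
\[
B_N^+=\{e_i\}_{1\le i\le N}\cup\{e_i\pm e_j\}_{i<j},\qquad
C_N^+=\{2e_i\}_{1\le i\le N}\cup\{e_i\pm e_j\}_{i<j}.
\]
In \eqref{def-a} we use the inner product $2u\cdot v$ for $B_N$ and $u\cdot v$ for $C_N$. Both systems have $h=2N$. For $m\in\Z^{B_N^+}$, let $\gamma_1,\ldots,\gamma_N$ be the coordinates of $\gamma(m)=\sum_{\alpha\in B_N^+}m_\alpha\alpha$, and define
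\begin{align*}
G_N(z;q)&=\frac{(q^2;q^2)_\infty}{(q;q)_\infty^{N^2+1}}
\sum_{m\in\Z^{B_N^+}}q^{\sum_i\gamma_i(\gamma_i+1)/2}\prod_{\alpha\in B_N^+}U_{m_\alpha}(z_\alpha;q),\\
K_N(z;q)&=\frac{(q;q)_\infty}{(q^2;q^2)_\infty^{N^2+1}}
\sum_{m\in\Z^{B_N^+}}(-q)^{\sum_i\gamma_i^2}\prod_{\alpha\in B_N^+}U_{m_\alpha}(z_\alpha;q^2).
\end{align*}
By \eqref{Lg} and \eqref{LK}, $G_1=(1-z)g_2$ and $K_1=K$. The next two theorems reduce to \eqref{Hg} and \eqref{HK} when $N=1$, and their sums have signature $(N^2,N^2)$.

\begin{thm}\label{thm-g}
For $N\ge1$,
\begin{equation}\label{main-g}
G_N(z;q)\prod_{\alpha\in B_N^+}(z_\alpha q,z_\alpha^{-1}q,q;q)_\infty
=\sum_{r,s\in\Z^{B_N^+}}a_{C_N,2N}(\gamma(s))\prod_{\alpha\in B_N^+}T_{r_\alpha,s_\alpha}(z_\alpha;q).
\end{equation}
\end{thm}

\begin{thm}\label{thm-K}
For $N\ge1$,
\begin{equation}\label{main-K}
K_N(z;q)\prod_{\alpha\in B_N^+}(z_\alpha q^2,z_\alpha^{-1}q^2,q^2;q^2)_\infty
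=\sum_{r,s\in\Z^{B_N^+}}a_{B_N,2N}(\gamma(s))\prod_{\alpha\in B_N^+}T_{r_\alpha,s_\alpha}(z_\alpha;q^2).
\end{equation}
\end{thm}

Our last theorem shows that the root systems are forced. Let $Q$ be any rational positive semidefinite quadratic form in $n$ variables whose diagonal coefficients are nonzero. Write
\[
Q(m)=\tfrac12|m_1\alpha_1+\cdots+m_n\alpha_n|^2,
\]
where the nonzero vectors $\alpha_i$ span a Euclidean space $V$. For $0<q<1$ and any positive numbers $d_1,\ldots,d_n$, put $q_i=q^{d_i}$ and
\[
S(z;q)=\sum_{m\in\Z^n}q^{Q(m)}\prod_{i=1}^nU_{m_i}(z_i;q_i).
\]
Since $U_{-m}(z^{-1};q)=U_m(z;q)$, replacing $(\alpha_i,z_i)$ by $(-\alpha_i,z_i^{-1})$ does not change $S$. So we assume that the $\alpha_i$ lie in an open half-space. We say that $S$ has a \emph{Hecke-Rogers expansion} if, for $0<q<1$ and $|z_i|=1$,
\begin{equation}\label{def-HR}
S(z;q)\prod_{i=1}^n(z_iq_i,z_i^{-1}q_i;q_i)_\infty
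=F(q)\sum_{r,s\in\Z^n}c(s)q^{E(s)}\prod_{i=1}^nT_{r_i,s_i}(z_i;q_i),
\end{equation}
with an absolutely convergent sum. Here $F$ is an arbitrary function of $q$, while $c(s)\in\mathbb C$ and $E(s)\in\mathbb R$ are independent of $q$. We do not assume that $E$ is quadratic or that $c$ is periodic.

\begin{thm}\label{thm-conv}
The series $S$ has a Hecke-Rogers expansion if and only if the $2n$ vectors $\pm\alpha_i$ are distinct and form a root system, each irreducible component of which satisfies one of the following conditions.
\begin{itemize}
\item[{\rm(I)}] $d_i=|\alpha_i|^2/2$ for every $\alpha_i$ in the component.
\item[{\rm(II)}] The component has type $B_N$ with $N\ge1$, and $d_i=|\beta|^2$ for every $\alpha_i$ in it, where $\beta$ is one of its short roots.
\end{itemize}
\end{thm}

Up to an infinite product and a rescaling $q\mapsto q^c$, a component contributes to $S$ the factor $R_\Phi(z;q)$ in case (I) and $K_N(z;-q)$ in case (II). For $n=1$, the theorem says that $\sum_mq^{am^2}U_m(z;q)$, with $a>0$ rational, has an expansion \eqref{def-HR} only for $a=1$ and $a=1/2$. In particular, the Lambert series of Garvan's $k$-rank \cite{Garvan-1994}, for which $a=k-1$, has none when $k\ge3$.

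We note two limits of these results. The new functions extend the Lambert series \eqref{LR}--\eqref{LK}, and we do not claim Eulerian forms for them. Also, Theorem \ref{thm-conv} concerns homogeneous $Q$, so it does not classify series with linear terms, such as $G_N$.

\section{A constant term transform and two theta function identities}

This section contains the tools for the proofs. We start with an identity in one dimension.

\begin{lem}\label{lem-kernel}
For $|q|<|y|<1$,
\begin{equation}\label{kernel}
(zq,z^{-1}q;q)_\infty\sum_{m\in\Z}U_m(z;q)y^m=(y,y^{-1}q;q)_\infty\sum_{r,s\in\Z}T_{r,s}(z;q)y^s,
\end{equation}
and both sums converge absolutely.
\end{lem}

\pf The classical symmetry $\mu(u,v)=\mu(v,u)$ of the Appell-Lerch function \cite[Proposition 1.4]{Zwegers} states that
\[
(z,z^{-1}q;q)_\infty\sum_{m\in\Z}\frac{(-1)^mq^{m(m+1)/2}y^m}{1-zq^m}
=(y,y^{-1}q;q)_\infty\sum_{r\in\Z}\frac{(-1)^rq^{r(r+1)/2}z^r}{1-yq^r}.
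\]
Its left side is the left side of \eqref{kernel}. On the right, expand $1/(1-yq^r)=\sum_s\sg(r,s)y^sq^{rs}$. The ratios of these geometric series have modulus at most $\max(|y|,|q/y|)<1$, which gives absolute convergence. \qed

Let $\alpha_1,\ldots,\alpha_n$ lie in an open half-space of a Euclidean space $V$ and generate a lattice $L$ of full rank. They need not be linearly independent. Put $\gamma(m)=\sum_im_i\alpha_i$. For $v\in V\otimes\mathbb C$ and $\nu\in V$, we write $x=e^v$ and $x^\nu=e^{(\nu,v)}$.

The following transform takes the place of the Bailey transform in \cite{Ji-Zhao}. For $n=1$ it is close to the transformation of Bradley-Thrush \cite{Bradley-Thrush}. The use of constant terms to prove Hecke-Rogers identities goes back to Andrews \cite{Andrews-1984}.

\begin{thm}\label{thm-transform}
Let $0<|q_i|<1$ for $1\le i\le n$. Suppose that $\sum_{\gamma\in L}f(\gamma)x^{-\gamma}$ converges absolutely for all $x$, and define $g$ by
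\begin{equation}\label{pair}
\sum_{\gamma\in L}g(\gamma)x^{-\gamma}
=\prod_{i=1}^n(x^{\alpha_i},q_ix^{-\alpha_i};q_i)_\infty\sum_{\gamma\in L}f(\gamma)x^{-\gamma}.
\end{equation}
Then
\begin{equation}\label{transform}
\prod_{i=1}^n(z_iq_i,z_i^{-1}q_i;q_i)_\infty\sum_{m\in\Z^n}f(\gamma(m))\prod_{i=1}^nU_{m_i}(z_i;q_i)
=\sum_{r,s\in\Z^n}g(\gamma(s))\prod_{i=1}^nT_{r_i,s_i}(z_i;q_i),
\end{equation}
and both sums converge absolutely.
\end{thm}

\pf By the half-space condition, there is $v_0\in V$ with $\log|q_i|<(\alpha_i,v_0)<0$ for all $i$. Let $x=e^v$ with $\operatorname{Re}v=v_0$. Multiply together the $n$ cases $(z,y,q)=(z_i,x^{\alpha_i},q_i)$ of \eqref{kernel}, and then multiply by $\sum_\gamma f(\gamma)x^{-\gamma}$. By \eqref{pair}, the result is
\begin{align*}
&\prod_{i}(z_iq_i,z_i^{-1}q_i;q_i)_\infty\sum_{m,\gamma}f(\gamma)x^{\gamma(m)-\gamma}\prod_iU_{m_i}(z_i;q_i)\\
&\qquad=\sum_{r,s,\gamma}g(\gamma)x^{\gamma(s)-\gamma}\prod_iT_{r_i,s_i}(z_i;q_i).
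\end{align*}
Both sides are absolutely convergent Fourier series in $\operatorname{Im}v$. Their constant terms are the two sides of \eqref{transform}. \qed

In general each $g(\gamma)$ is an infinite series in $q$. We need pairs $(f,g)$ in which both members are monomials, up to a common factor. These come from affine Lie algebras, which Kac and Peterson \cite{Kac-Peterson} first connected with Hecke's identities. For an irreducible root system $\Phi$, put
\[
D_\Phi(x)=\prod_{\alpha\in\Phi^+}(x^\alpha,q_\alpha x^{-\alpha};q_\alpha)_\infty.
\]
Both parts of the next lemma are known. The first is a Macdonald identity \cite{Macdonald}, and the second is the character formula for the basic representation.

\begin{lem}\label{lem-Kac}
We have
\begin{align}
D_\Phi(x)\prod_{\alpha\ {\rm simple}}(q_\alpha;q_\alpha)_\infty&=\sum_{\gamma\in L}a_{\Phi,h}(\gamma)x^{-\gamma},\label{level0}\\
D_\Phi(x)\sum_{\gamma\in L}q^{|\gamma|^2/2}x^{-\gamma}&=\sum_{\gamma\in L}a_{\Phi,h+1}(\gamma)x^{-\gamma}.\label{level1}
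\end{align}
\end{lem}

\pf We translate the statements from \cite{Kac}. Multiplying the inner product by $c$ amounts to replacing $q$ by $q^c$, so assume that the short roots have $|\alpha|^2=2$. If $\Phi$ is simply laced, take the untwisted affine algebra of type $\Phi$. If $\Phi$ is $B_\ell$ $(\ell\ge2)$, $C_\ell$ $(\ell\ge3)$, $F_4$ or $G_2$, take $D_{\ell+1}^{(2)}$, $A_{2\ell-1}^{(2)}$, $E_6^{(2)}$ or $D_4^{(3)}$, respectively.

By \cite[Chapters 6 and 8]{Kac}, this algebra has dual Coxeter number $h$ and Weyl group $W\ltimes L$. Its real roots are $\alpha+\frac12j|\alpha|^2\delta$ with $\alpha\in\Phi$ and $j\in\Z$. The multiplicity of $j\delta$, $j\ne0$, is the number of simple roots $\alpha$ of $\Phi$ for which $|\alpha|^2/2$ divides $j$.

Put $e^{-\delta}=q$ and $e^{-\gamma}=x^\gamma$. The Weyl-Kac denominator is then the left side of \eqref{level0}. For $k=0,1$, the numerator for the highest weight $k\Lambda_0$, divided by $e^{k\Lambda_0}$, is
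\[
\sum_{w\in W}\sum_{\beta\in L}\det(w)\,q^{(w\rho,\beta)+(h+k)|\beta|^2/2}x^{\rho-w\rho-(h+k)\beta}
=\sum_{\gamma\in L}a_{\Phi,h+k}(\gamma)x^{-\gamma}.
\]
The quotient is the character divided by $e^{k\Lambda_0}$ \cite[Theorem 10.4]{Kac}. For $k=0$ it equals $1$, which gives \eqref{level0}. For $k=1$ it equals
\[
\sum_{\gamma\in L}q^{|\gamma|^2/2}x^{-\gamma}\Big/\prod_{\alpha\ {\rm simple}}(q_\alpha;q_\alpha)_\infty
\]
by \cite[\S12.13]{Kac}, which gives \eqref{level1}. \qed

\section{A multi-variable Hecke-Rogers identity for $R_\Phi(z;q)$}

We now prove Theorem \ref{thm-R}. We then recover the identity of Ji and Zhao from it and write out the first new case.

\medskip
\noindent{\it Proof of Theorem \ref{thm-R}.} Apply Theorem \ref{thm-transform} to the positive roots, with the bases $q_\alpha$ and $f(\gamma)=q^{|\gamma|^2/2}$. By \eqref{level1} we have $g=a_{\Phi,h+1}$, and \eqref{transform} becomes \eqref{main-R}.

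For the signature, put $d_\alpha=|\alpha|^2/2$. The quadratic part of the exponent of $q$ is
\[
\frac12\sum_{\alpha\in\Phi^+}d_\alpha(r_\alpha+s_\alpha)^2
-\frac12\bigg(\sum_{\alpha\in\Phi^+}d_\alpha s_\alpha^2-\frac{|\gamma(s)|^2}{h+1}\bigg).
\]
The form $\sum_{\alpha\in\Phi^+}(\alpha,v)^2/d_\alpha$ is $W$-invariant and has trace $2|\Phi^+|=h\dim V$, so it equals $h|v|^2$. The Cauchy-Schwarz inequality, applied to $|\gamma(s)|^2=\sum_\alpha s_\alpha(\alpha,\gamma(s))$, now gives $|\gamma(s)|^2\le h\sum_\alpha d_\alpha s_\alpha^2$. Hence the form in parentheses is positive definite. \qed

For $\Phi=A_1$ with $|\alpha|^2=2$, we have $h=2$, $\rho=\alpha/2$ and $a_{A_1,3}(s\alpha)=(\frac{2s+1}{3})q^{s(s+1)/3}$. So \eqref{main-R} is \eqref{HR}. This coefficient changes sign under $s\mapsto-1-s$, and
\begin{equation}\label{fold}
T_{-r,-1-s}(z;q)=-T_{r,s}(z^{-1};q)\qquad(r\ge1,\ s\ge0).
\end{equation}
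The right side of \eqref{HR} therefore equals
\[
\sum_{s=0}^\infty\Big(\frac{2s+1}{3}\Big)q^{s(s+1)/3}\bigg(1+\sum_{r=1}^\infty(-1)^r(z^r+z^{-r})q^{r(r+1)/2+rs}\bigg).
\]
With $s=3j$ or $3j-1$, and $n=r+s$, this is the second expression in \cite[Theorem 1.1]{Ji-Zhao}.

For $\Phi=A_2$, attach $z_1,z_2,z_3$ to the roots $\alpha_1,\alpha_2,\alpha_1+\alpha_2$. Then \eqref{main-R} reads
\[
R_{A_2}(z;q)\prod_{i=1}^3(z_iq,z_i^{-1}q,q;q)_\infty
=\sum_{r,s\in\Z^3}\varepsilon(a,b)\,q^{(a^2-ab+b^2+a+b)/4}\prod_{i=1}^3T_{r_i,s_i}(z_i;q),
\]
where $a=s_1+s_3$, $b=s_2+s_3$, and
\[
\varepsilon(a,b)=\begin{cases}
1,&(a,b)\equiv(0,0),(2,3),(3,2)\pmod4,\\
-1,&(a,b)\equiv(2,2),(0,3),(3,0)\pmod4,\\
0,&\text{otherwise}.
\end{cases}
\]
At $z_1=z_2=z_3=1$ the left side is $(q;q)_\infty^6$.

\section{Multi-variable Hecke-Rogers identities for $G_N(z;q)$ and $K_N(z;q)$}

Both proofs in this section apply Theorem \ref{thm-transform} to the vectors of $B_N^+$, which generate $\Z^N$. We write $x_i$ for $x^{e_i}$.

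\medskip
\noindent{\it Proof of Theorem \ref{thm-g}.} Take every base equal to $q$, and $f(\gamma)=q^{\sum_i\gamma_i(\gamma_i+1)/2}$. Jacobi's triple product identity gives
\[
\sum_{\gamma\in\Z^N}f(\gamma)x^{-\gamma}=\prod_{i=1}^N(-x_i,-q/x_i,q;q)_\infty.
\]
Since $(x_i,q/x_i,-x_i,-q/x_i;q)_\infty=(x_i^2,q^2/x_i^2;q^2)_\infty$, the right side of \eqref{pair} is $(q;q)_\infty^ND_{C_N}(x)$. For $C_N$, the product over simple roots in \eqref{level0} is $(q;q)_\infty^{N-1}(q^2;q^2)_\infty$. Hence
\[
g(\gamma)=\frac{(q;q)_\infty}{(q^2;q^2)_\infty}\,a_{C_N,2N}(\gamma),
\]
and \eqref{transform} gives \eqref{main-g}. \qed

\noindent{\it Proof of Theorem \ref{thm-K}.} Take every base equal to $q^2$, and $f(\gamma)=(-q)^{\sum_i\gamma_i^2}$. Now
\[
\sum_{\gamma\in\Z^N}f(\gamma)x^{-\gamma}=\prod_{i=1}^N(qx_i,q/x_i,q^2;q^2)_\infty.
\]
Since $(x_i,q^2/x_i,qx_i,q/x_i;q^2)_\infty=(x_i,q/x_i;q)_\infty$, the right side of \eqref{pair} is $(q^2;q^2)_\infty^ND_{B_N}(x)$. For $B_N$, the product over simple roots in \eqref{level0} is $(q;q)_\infty(q^2;q^2)_\infty^{N-1}$. Hence
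\[
g(\gamma)=\frac{(q^2;q^2)_\infty}{(q;q)_\infty}\,a_{B_N,2N}(\gamma),
\]
and \eqref{transform} gives \eqref{main-K}. \qed

In both sums the quadratic part of the exponent is a positive multiple of
\[
\sum_\alpha(r_\alpha+s_\alpha)^2-\bigg(\sum_\alpha s_\alpha^2-\frac{\gamma(s)\cdot\gamma(s)}{2N}\bigg).
\]
Since $\sum_{\alpha\in B_N^+}(\alpha\cdot v)^2=(2N-1)\,v\cdot v$, the argument of Section 3 shows that the signature is $(N^2,N^2)$.

For $N=1$, the function $a_{C_1,2}$ vanishes at odd integers, and
\[
a_{C_1,2}(2s)=(-1)^sq^{s(s+1)},\qquad a_{B_1,2}(s)=(-1)^sq^{s(s+1)/2}.
\]
This gives \eqref{Hg} and \eqref{HK}. To obtain \cite[Theorem 1.2]{Ji-Zhao} as stated there, put $(r,s)=(n-2m,m)$ in the terms of \eqref{Hg} with $r,s\ge0$, and $(r,s)=(2m-n-1,-m)$ in those with $r,s<0$. Garvan's form of \eqref{HK} follows from \eqref{fold} with $n=r+s$.

\section{The Lambert series with a Hecke-Rogers expansion}

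In this section we prove Theorem \ref{thm-conv}. The main work is the necessity of the conditions. Aoki and Kawanoue \cite{Aoki-Kawanoue} characterized root systems by the property that the exponents in a denominator product lie on a sphere or a paraboloid, and Wang \cite{Wang} proved a related result for theta blocks. The reflection argument below is of the same kind. In our problem, however, the paraboloid has to be found first, and the product contains a lattice theta series, which is responsible for case (II).

Throughout the four lemmas, we assume that $S$ has a Hecke-Rogers expansion. Since $Q$ is rational, the $\alpha_i$ generate a lattice $L$ in $V$. Put $\rho=\frac12\sum_i\alpha_i$ and $\Psi=\Delta P\Theta$, where
\[
\Delta(x)=\prod_{i=1}^n(x^{-\alpha_i/2}-x^{\alpha_i/2}),\quad
P(x)=\prod_{i=1}^n(q_ix^{\alpha_i},q_ix^{-\alpha_i};q_i)_\infty,\quad
\Theta(x)=\sum_{\gamma\in L}q^{|\gamma|^2/2}x^{\gamma}.
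\]
Then $\Psi(x)=\sum_\gamma g(\gamma)x^{-\rho-\gamma}$, where $g$ corresponds to $f(\gamma)=q^{|\gamma|^2/2}$ in \eqref{pair}. For $v\in V$, we write $x=q^v$ to mean $x^\nu=q^{(\nu,v)}$. Note that $\Theta(q^v)>0$. Define a positive definite operator $M$ and a second norm on $V$ by
\[
Mv=v+\sum_{i=1}^n\frac{(\alpha_i,v)}{d_i}\,\alpha_i,\qquad\|\nu\|^2=(\nu,M^{-1}\nu).
\]

\begin{lem}\label{lem-parab}
There are constants $c_\nu$, independent of $q$, and a nowhere vanishing function $F_0$ such that
\begin{equation}\label{parab}
\Psi(x)=F_0(q)\sum_{\nu\in\rho+L}c_\nu\,q^{\|\nu\|^2/2}x^{-\nu}.
\end{equation}
\end{lem}

\pf Fix $q$, and put $b(s)=g(\gamma(s))-F(q)c(s)q^{E(s)}$. Compare the coefficients of $z_1^{r_1}\cdots z_n^{r_n}$ in \eqref{def-HR} and \eqref{transform}, with all $r_i\ne0$. This gives
\[
\sum_sb(s)\prod_iq_i^{|r_i||s_i|}=0,
\]
where $s$ runs over the orthant on which all $\sg(r_i,s_i)\ne0$. For each orthant, the power series $\sum_sb(s)\prod_it_i^{|s_i|}$ thus converges absolutely for $|t_i|\le q_i$, and it vanishes whenever each $t_i$ lies in $\{q_i,q_i^2,\ldots\}$. So it vanishes identically, and $b=0$.

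As $s\mapsto\gamma(s)$ maps onto $L$, we may write $g(\gamma)=F(q)C_\gamma q^{E_\gamma}$ with $C_\gamma$ and $E_\gamma$ independent of $q$. The function $F$ has no zero, because $\Psi$ is not identically zero for any $q$. It remains to show that $E_\gamma-\|\rho+\gamma\|^2/2$ has the same value for all $\gamma$ with $C_\gamma\ne0$.

Put $\nu=\rho+\gamma$. The triple product identity, applied to each factor in \eqref{pair}, gives
\[
g(\gamma)\prod_iq_i^{1/8}(q_i;q_i)_\infty
=\sum_{k\in\Z^n}(-1)^{k_1+\cdots+k_n}q^{\frac12\sum_id_iu_i^2+\frac12|\nu-\sum_iu_i\alpha_i|^2},\qquad u_i=k_i+\tfrac12.
\]
As a function of $u\in\mathbb R^n$, the exponent attains its minimum $\|\nu\|^2/2$ at $u_i=(\alpha_i,M^{-1}\nu)/d_i$. So the sum equals $q^{\|\nu\|^2/2}\vartheta_\gamma(q)$, where
\[
\vartheta_\gamma(q)=\sum_{k\in\Z^n}(-1)^{k_1+\cdots+k_n}q^{Q_0(k-k_\gamma)}.
\]
Here $k_\gamma\in\mathbb R^n$, and $Q_0(k)=Q(k)+\frac12\sum_id_ik_i^2$ is positive definite. By Poisson summation, $t^{n/2}\vartheta_\gamma(e^{-t})$ is an absolutely convergent series $\sum_jA_je^{-\lambda_j/t}$ for $t>0$, with $\lambda_j$ increasing to infinity. If $C_\gamma\ne0$, this series is not zero, so
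\[
\vartheta_\gamma(e^{-t})=A\,t^{-n/2}e^{-\lambda/t}\big(1+O(e^{-\epsilon/t})\big)\qquad(t\to0^+)
\]
for some $A\ne0$, $\lambda\geq0$ and $\epsilon>0$.

Now let $C_\gamma$ and $C_{\gamma'}$ be nonzero. The ratio $\vartheta_\gamma/\vartheta_{\gamma'}$ is a nonzero constant times $e^{-\kappa t}$, where $\kappa$ is the difference of the two values of $E_\gamma-\|\rho+\gamma\|^2/2$. This ratio has a finite nonzero limit as $t\to0^+$, so the two values of $\lambda$ agree. Hence $e^{-\kappa t}=1+O(e^{-\epsilon/t})$, which forces $\kappa=0$. \qed

Set $c_\nu=0$ for $\nu\notin\rho+L$. Let $\sigma_i$ be the reflection that sends $\alpha_i$ to $-\alpha_i$ and preserves the norm $\|\cdot\|$.

\begin{lem}\label{lem-refl}
If $v_0\in V$ and $(\alpha_i,v_0)\in d_i\Z$, then $c_{Mv_0+\sigma_i\nu}=-c_{Mv_0+\nu}$ for all $\nu\in V$.
\end{lem}

\pf Let $v\in V$ satisfy $(\alpha_i,v)=0$. At $x=q^{v_0}e^v$, the number $x^{\alpha_i}$ is an integer power of $q_i$, so $\Psi(x)=0$. Since $\|\nu\|^2-2(\nu,v_0)=\|\nu-Mv_0\|^2-\|Mv_0\|^2$, equation \eqref{parab} gives
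\[
\sum_\nu c_{Mv_0+\nu}\,q^{\|\nu\|^2/2}e^{-(\nu,v)}=0\qquad(0<q<1).
\]
Letting $q\to0$, we see successively that the finite sum over each ellipsoid $\|\nu\|=\text{const}$ vanishes. Two exponentials $e^{-(\nu,v)}$ and $e^{-(\nu',v)}$ agree on the hyperplane $(\alpha_i,v)=0$ exactly when $\nu-\nu'\in\mathbb R\alpha_i$, and distinct exponentials are linearly independent. The line $\nu+\mathbb R\alpha_i$ meets the ellipsoid through $\nu$ only at $\nu$ and $\sigma_i\nu$. The lemma follows, also when these two points coincide. \qed

\begin{lem}\label{lem-root}
The vectors $\pm\alpha_i$ are distinct and form a root system $\Phi$ for the original inner product. Each $\sigma_i$ is the usual reflection in $\alpha_i$, and the function $d_{\pm\alpha_i}=d_i$ on $\Phi$ is invariant under the Weyl group.
\end{lem}

\pf Let $\sigma=\sigma_i$ act on series by $x^\nu\mapsto x^{\sigma\nu}$. Lemma \ref{lem-refl} with $v_0=0$ gives $\sigma\Psi=-\Psi$. As $q\to0$, the coefficients of $\Psi$ tend to those of $\Delta$, so $\sigma\Delta=-\Delta$. By \eqref{parab}, the ratio of two nonzero coefficients of $\Psi$ is a constant times $q^{(\|\nu\|^2-\|\nu'\|^2)/2}$. Hence all exponents that occur in $\Delta$ have the same norm $\|\nu\|$.

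Split $\Delta$ into parts, according to the line parallel to $\alpha_i$ on which the exponent lies. Each nonzero part then has the form
\begin{equation}\label{part}
C(x^{-\nu}-x^{-\sigma\nu}).
\end{equation}
Each part is divisible by the product of all factors $x^{-\alpha_j/2}-x^{\alpha_j/2}$ with $\alpha_j$ parallel to $\alpha_i$. Along $x=e^{t\alpha_i}$, the function \eqref{part} has only a simple zero at $t=0$. So no two of $\alpha_1,\ldots,\alpha_n$ are parallel.

For $u\in V$, the function $\Delta(e^{2\pi\sqrt{-1}\,u})$ vanishes exactly on the hyperplanes $(\alpha_j,u)\in\Z$. These hyperplanes determine the set $\Phi=\{\pm\alpha_j\}$. Since $\sigma\Delta=-\Delta$, we get $\sigma\Phi=\Phi$.

Next, $P\Theta=\Psi/\Delta$ is $\sigma$-invariant. At $x=q^v$ with $v\in V$, both $\Theta$ and $\sigma\Theta$ are positive. So the zeros of $P\Theta$ there form the hyperplanes $(\alpha,v)=kd_\alpha$, with $\alpha\in\Phi$ and $k\ge1$, while those of $\sigma(P\Theta)$ form the hyperplanes $(\sigma\alpha,v)=kd_\alpha$. Comparing them gives $d_{\sigma\alpha}=d_\alpha$. Therefore $\sigma P=P$, and so $\sigma\Theta=\Theta$. The last equation says that $|\sigma\gamma|=|\gamma|$ on $L$. Thus $\sigma$ is the usual reflection in $\alpha_i$.

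It remains to show that $(\alpha_j,\alpha_i^\vee)\in\Z$, where $\alpha^\vee=2\alpha/|\alpha|^2$. The part \eqref{part} vanishes whenever $x^{\alpha_i}=1$, and $\nu-\sigma\nu=(\nu,\alpha_i^\vee)\alpha_i$. Hence $(\nu,\alpha_i^\vee)\in\Z$ for every exponent $\nu$ of $\Delta$. Choose $v\in V$ orthogonal to $\alpha_j$ and to no other $\alpha_k$. The terms $x^\nu$ of $\Delta$ with $(\nu,v)$ maximal add up to $\pm x^\mu(x^{-\alpha_j/2}-x^{\alpha_j/2})$ for some $\mu$. So $\alpha_j$ is a difference of two exponents of $\Delta$, and $(\alpha_j,\alpha_i^\vee)\in\Z$. \qed

Thus the $\alpha_i$ form a system $\Phi^+$ of positive roots, and $L$ is the root lattice. For $\alpha\in\Phi$, put $p_\alpha=2d_\alpha/|\alpha|^2$.

\begin{lem}\label{lem-int}
Each $p_\alpha$ is a positive integer, and $p_\alpha(\alpha,\beta^\vee)\in p_\beta\Z$ for all $\alpha,\beta\in\Phi$.
\end{lem}

\pf Put $\tau=p_\alpha\alpha$, so that $(\alpha,\tau/2)=d_\alpha$. By Lemma \ref{lem-root}, $M$ commutes with the reflection $\sigma$ in $\alpha$, so $\sigma M\tau=-M\tau$. Lemma \ref{lem-refl}, with $v_0=\tau/2$ and then with $v_0=0$, gives $c_{M\tau+\nu}=-c_{\sigma\nu}=c_\nu$. By \eqref{parab},
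\begin{equation}\label{quasi}
\Psi(q^\tau x)=q^{-\|M\tau\|^2/2}x^{-M\tau}\Psi(x).
\end{equation}
The zeros of $\Psi(q^v)$, $v\in V$, form the hyperplanes $(\beta,v)\in d_\beta\Z$ with $\beta\in\Phi$. By \eqref{quasi}, translation by $\tau$ permutes them. Hence $(\beta,\tau)\in d_\beta\Z$, which is the second assertion.

It follows that $x\mapsto q^\tau x$ multiplies each factor $(x^{\alpha_i},q_ix^{-\alpha_i};q_i)_\infty$ by a monomial. By \eqref{quasi}, we then have $\Theta(q^\tau x)=Cx^{-\mu}\Theta(x)$, with $C$ and $\mu$ independent of $x$. Comparing exponents shows that $\mu\in L$. Comparing coefficients gives $q^{|\gamma|^2/2+(\gamma,\tau)}=Cq^{|\gamma+\mu|^2/2}$ for all $\gamma\in L$, so $\tau=\mu\in L$. Every root belongs to a basis of $L$, and therefore $p_\alpha\in\Z$. \qed

\noindent{\it Proof of Theorem \ref{thm-conv}.} Suppose first that the conditions hold. Then $S$ is a product of series of the same kind, one for each irreducible component. After rescaling $q$, a factor of type (I) has a Hecke-Rogers expansion by Theorem \ref{thm-R}. A factor of type (II) has one by Theorem \ref{thm-K} with $q$ replaced by $-q$. The product of these expansions has the form \eqref{def-HR}.

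Conversely, suppose that $S$ has a Hecke-Rogers expansion, and let $\Phi$ be the root system of Lemma \ref{lem-root}. The function $\Psi$ is a product over the components of $\Phi$, and $\|\nu\|^2$ is a sum over them. Fixing the coordinates of $\nu$ in all components but one shows that \eqref{parab} holds for each component. So we may assume that $\Phi$ is irreducible, of rank $\ell$. By rescaling $q$, we may also assume that its short roots have $|\alpha|^2=2$. If there is only one root length, all roots count as short.

The operator $M$ commutes with the Weyl group, so it is a scalar. Taking its trace gives
\begin{equation}\label{trace}
M=1+\frac2\ell\sum_{\alpha\in\Phi^+}\frac1{p_\alpha}.
\end{equation}
Let $p$ be the common value of $p_\alpha$ on the short roots.

Suppose that $p=1$. The short roots span $V$, so for each long root $\beta$ there is a short root $\alpha$ with $(\alpha,\beta^\vee)=1$. Lemma \ref{lem-int} then gives $p_\beta=1$. This is case (I).

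Suppose that $p\ge2$. Then $d_\alpha\ge2$ for every root. The lattice $L$ is even, and its vectors with $|\gamma|^2=2$ are the short roots. Hence, coefficient by coefficient,
\[
\Psi(x)=\Delta(x)+q\,\Delta(x)\sum_{\alpha\ {\rm short}}x^{-\alpha}+O(q^2).
\]
Let $\theta$ be the highest short root. Every monomial of $\Delta$ is $x^{-\nu}$ with $\rho-\nu$ a sum of positive roots. So the coefficient of $x^{-\rho}$ in $\Psi$ is $1+O(q)$, and the coefficient of $x^{-\rho-\theta}$ is $q+O(q^2)$. By \eqref{parab}, this forces $\|\rho+\theta\|^2-\|\rho\|^2=2$. Since $\theta=\theta^\vee$ is the highest coroot, we get
\[
M=1+(\rho,\theta^\vee)=h=\frac{2|\Phi^+|}{\ell}.
\]
Together with \eqref{trace}, this yields
\[
\sum_{\alpha\in\Phi^+}\Big(1-\frac1{p_\alpha}\Big)=\frac\ell2.
\]
All terms on the left are nonnegative. There are at least $\ell$ positive short roots, and each contributes at least $1/2$. Hence there are exactly $\ell$ of them, $p=2$, and $p_\beta=1$ for every long root $\beta$. The only irreducible root system of rank $\ell$ with exactly $\ell$ positive short roots is $B_\ell$, where $B_1=A_1$. Finally, $d_\alpha=2$ for every root. This is case (II), and the proof is complete. \qed

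\end{document}
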